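\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{assumption}{Standing assumption}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Af}{\mathbb{A}_{\mathrm f}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
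\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\HK}{HK}
\DeclareMathOperator{\SO}{SO}

\title[Factor-closure without loss and beyond nilsystems]{Factor-Closure without Loss of Dimension\\ and beyond Nilsystems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Factors of ergodic $s$-step pro-nilsystems are known to be $s$-step pro-nilsystems. We strengthen this in two ways. First, the nilsystems approximating the factor can be chosen with no increase in dimension and no increase in approximation error. Second, nilpotency and homogeneity are unnecessary: for every countable acting group, inverse limits of finite towers of isometric extensions with Lie, or merely finite-dimensional, structure groups are closed under factors, both measurably and topologically. In contrast, factor-closure fails from step three on for homogeneous spaces of locally compact nilpotent groups. This answers a question of Jamneshan, Shalom and Tao.
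\end{abstract}

\maketitle

\section{Introduction}

Inverse limits of nilsystems owe their place in ergodic theory to the multiple ergodic averages of Furstenberg \cite{F77}. An $s$-step nilsystem is a translation on $G/\Gamma$, with Haar measure, where $G$ is an $s$-step nilpotent Lie group and $\Gamma$ is a discrete cocompact subgroup. An inverse limit of a sequence of these is an $s$-step pro-nilsystem. Host and Kra \cite{HK05} and Ziegler \cite{Z07} showed that the averages are governed by pro-nilsystem factors. The Host--Kra structure theorem identifies the ergodic $s$-step pro-nilsystems with the ergodic systems of order $s$, those on which the seminorm $\|\cdot\|_{U^{s+1}}$ is a norm.

Parry \cite{P73} proved that the class of ergodic $s$-step nilsystems is closed under factors. The same is true of their inverse limits.

\begin{theorem*}[Factor-closure]
The class of ergodic $s$-step pro-nilsystems is closed under factors.
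\end{theorem*}

This follows from the structure theorem. Tao \cite{Tao} and Host and Kra \cite[p.~221]{HK18} pointed out the lack of a direct proof. One was found by Van Den Eeckhaut and Jamneshan \cite{EJ}, and it is the main result of the thesis \cite{E}. It rests on a local rigidity property of nilsystems: ergodic self-joinings near the diagonal are graphs. These works also reprove the topological analogue, which is due to Host, Kra and Maass \cite{HKM}.

Neither proof bounds the size of the nilsystems that approximate the factor. The structure theorem does not relate them to the given inverse limit, and the proof in \cite{E,EJ} replaces each finite stage by a joining of an uncontrolled number of copies of itself. Our first result is that nothing need be lost.

\begin{maintheorem}[Factor-closure without loss]\label{A}
Let $X=\varprojlim X_n$ be an ergodic inverse limit of $s$-step nilsystems, and let $Y$ be a factor of $X$. Then $Y=\varprojlim Y_n$ for $s$-step nilsystems $Y_n$ such that, for all $n$ and all $f\in L^2(Y)$,
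\[
\dim Y_n\le \dim X_n
\qquad\text{and}\qquad
\|f-\E(f\mid Y_n)\|_2\le\|f-\E(f\mid X_n)\|_2 .
\]
\end{maintheorem}

The factor $Y_n$ is canonical: it is generated by the conditional expectations onto $Y$ of the functions on $X_n$. In fact we show that in \emph{any} ergodic system, the conditional expectations of a nilsystem factor onto any other factor generate a nilsystem of no larger step and dimension; see Theorem~\ref{thm:nil}.

Our second result removes the algebraic structure. Let $A$ be a countable group. By a \emph{tower of height $s$} we mean an action of $A$ obtained from the one-point system by $s$ successive isometric extensions. In the measurable setting these are skew products with fibers $K_i/H_i$, where the $K_i$ are compact groups and the cocycles are arbitrary. We speak of a \emph{Lie tower} if the $K_i$ are Lie groups, and of a \emph{finite-dimensional tower} if they have finite dimension. Nilsystems are Lie towers. So are all ergodic Furstenberg skew products on finite-dimensional tori, and their ergodic extensions by spheres or compact Lie groups. We write $Y\wedge X_n$ for the largest factor of $X$ lying below both $Y$ and $X_n$.

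\begin{maintheorem}[Factor-closure for towers]\label{B}
Let $X=\varprojlim X_n$ be an ergodic measure-preserving action of $A$, or a minimal action of $A$ on a compact metrizable space. Let $Y$ be a factor of $X$.
\begin{enumerate}[(i)]
\item If the $X_n$ are finite-dimensional towers, then $Y$ is an inverse limit of finite-dimensional towers.
\item If the $X_n$ are Lie towers, then so are the $Y\wedge X_n$, and $Y=\varprojlim\,(Y\wedge X_n)$.
\end{enumerate}
The heights of the $X_n$ need not be bounded. If they are at most $s$, then the same holds for the towers approximating $Y$.
\end{maintheorem}

We prove this over an arbitrary base system; see Theorem~\ref{thm:towers}. Part (ii) and Parry's theorem give the factor-closure theorem at once. Together with a theorem of Rees \cite{Rees}, part (ii) also shows that inverse limits of minimal distal actions on closed manifolds are closed under factors. A related finite-stage statement, for morphisms of compact nilspaces, was proved by Candela, Gonz\'alez-S\'anchez and Szegedy \cite{CGS20}.

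There are two natural ways to ask for more, and both fail. One may ask for the conclusion $Y=\varprojlim(Y\wedge X_n)$ in all distal systems. This is false already for a $\Z$-action that is a tower of three profinite group extensions; see Proposition~\ref{prop:profinite}.

One may instead keep homogeneity and drop the Lie hypothesis. A \emph{translational system} is a space $G/\Lambda$ with a $G$-invariant probability measure, where $G$ is a nilpotent Polish group, $\Lambda$ is a closed cocompact subgroup, and $A$ acts through a homomorphism to $G$. These systems replace nilsystems when $A$ is not finitely generated. For countable abelian $A$, Jamneshan, Shalom and Tao \cite{JST1} proved that ergodic systems of order $2$ are inverse limits of translational systems. They asked whether some ergodic action of $\Z^\omega=\bigoplus_{n\ge1}\Z$ of order $k$ fails to be an inverse limit of translational systems of degree $k$ \cite[Question 1.5]{JST2}; see \cite{CGS25} for a partial result. The next theorem provides such an action for every $k\ge3$.

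\begin{maintheorem}[Failure for translational systems]\label{C}
Let $A$ be a countable torsion-free abelian group that is not finitely generated. There is an ergodic translational $A$-system $G/\Lambda$, with $G$ locally compact and $3$-step nilpotent and $\Lambda$ discrete, which has a factor of order $3$ that is not an inverse limit of translational systems of any steps.
\end{maintheorem}

Neither the step nor the assumption of infinite generation can be improved; see Corollary~\ref{cor:range}. We do not classify the abelian groups with torsion for which such examples exist. The closest earlier example is Rudolph's \cite{Rud}, a $\Z$-system of order $2$ that is not a $2$-step translational system, although it is an inverse limit of them.

We briefly describe the proofs of Theorems~\ref{A} and~\ref{B}. Two ideas are taken from \cite{E,EJ}. One is to descend to $Y$ through a chain of quotients by compact groups, which goes back to the proof of Parry's theorem in \cite[Chapter 13]{HK18}. The other is to use the absence of small subgroups in order to enlarge a finite stage until it is invariant under such a group. However, local rigidity of self-joinings is false for Lie towers (Example~\ref{ex:sphere}). We replace it by a rigidity property of the normal closure of a single isometric extension, within the classical theory of such extensions \cite{F63,F77,Zim}. The dimension bound requires one more fact: an automorphism of finite order of an ergodic nilsystem $G/\Gamma$ commutes with the identity component of $G$.

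Section~\ref{sec:prelim} fixes conventions and collects background. Section~\ref{sec:rigid} contains the rigidity results. Theorem~\ref{B} is proved in Section~\ref{sec:towers} and Theorem~\ref{A} in Section~\ref{sec:nil}. The two counterexamples are constructed in Section~\ref{sec:limits}.

\section{Preliminaries on dynamical systems}\label{sec:prelim}

\subsection{Conventions}

\begin{assumption}
The acting group $A$ is countable, and compact groups are metrizable. We work in either of the following settings.
\begin{itemize}
\item[(M)] A \emph{system} is an ergodic measure-preserving action of $A$ on a standard probability space $X$. Maps are taken modulo null sets, and $\F(X):=L^2(X)$.
\item[(T)] A \emph{system} is a minimal action of $A$ on a compact metrizable space $X$. Maps are continuous, and $\F(X):=C(X)$.
\end{itemize}
\end{assumption}

We identify a factor $Y$ of $X$ with the closed subspace $\F(Y)\subseteq\F(X)$, and write $Y\le Y'$ for inclusion. The factor generated by $Y$ and $Y'$ is $Y\vee Y'$, and $\F(Y\wedge Y')=\F(Y)\cap\F(Y')$. For increasing factors $X_n$, we have $X=\varprojlim X_n$ exactly when $\bigcup_n\F(X_n)$ is dense in $\F(X)$.

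The automorphism group $\Aut(X)$ acts isometrically on $\F(X)$ by $kf:=f\circ k^{-1}$. It is a Polish group under pointwise convergence on $\F(X)$.

\subsection{Compact group extensions}

We say that a compact group $K$ \emph{acts on} a system $V$ if it is embedded continuously in $\Aut(V)$. The $K$-invariant functions form a factor $V/K$, and we call $V\to V/K$ a \emph{principal extension with group $K$}. The operator
\[
P_Kf:=\int_K kf\,dk
\]
is a contractive projection onto $\F(V/K)$. In (M) it is the conditional expectation, and $V$ is a skew product on $(V/K)\times K$ with $K$ acting by right translations. In (T) the action is free and $V/K$ is the orbit space. For $U\le V$ we put $KU:=\bigvee_{k\in K}kU$. If $U$ is $K$-invariant, we put $U/K:=U\wedge(V/K)$.

We use the following form of the Mackey--Zimmer theorem; see \cite{F77,Zim} or \cite[Chapter 3]{Gl}. Consider a skew product $W\times K$ over a system $W$, not necessarily ergodic, and an ergodic invariant measure on it that projects to the measure of $W$. The stabilizer of this measure under right translations is a closed subgroup of $K$, and the resulting system is a principal extension of $W$ with that group. In (T) the same holds for a minimal subset of a compact $A$-space with a free commuting $K$-action and orbit space $W$, because two translates of a minimal set are equal or disjoint.

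\begin{lemma}\label{lem:basic}
\leavevmode
\begin{enumerate}[(i)]
\item Given countably many factor maps $\phi_i\colon X\to U_i$ and $q_i\colon V_i\to U_i$, there are an extension $\pi\colon\wt X\to X$ and factor maps $\psi_i\colon\wt X\to V_i$ with $q_i\psi_i=\phi_i\pi$.
\item If $K$ acts on $V$, then every automorphism of $V$ that is trivial on $V/K$ belongs to $K$.
\item Let $V,W\le X$, let $K$ act on $V$, and suppose $V/K\le W$. Let $K[W]$ be the set of $k\in K$ that extend to an automorphism of $V\vee W$ which is trivial on $W$. Then $K[W]$ is a closed subgroup, it acts on $V\vee W$, and $(V\vee W)/K[W]=W$.
\item Let $V_i\le X$ be countably many principal extensions of the same factor $U'$, with groups $K_i$. Then $\bigvee_iV_i\to U'$ is principal, and its group is a closed subgroup $J\le\prod_iK_i$ that projects onto each $K_i$. Moreover, $K_i[V_j]$ is normal in $K_i$ for all $i,j$.
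\end{enumerate}
\end{lemma}

\begin{proof}
For (i), form the fiber product of $X$ and the $V_i$. Take a typical ergodic component of the relatively independent measure in (M), and a minimal subset in (T).

For (ii), the automorphism has the form $v\mapsto k(v)v$. The function $k(v)$ is $A$-invariant and measurable, respectively continuous. Hence it is constant.

For (iii), apply the Mackey--Zimmer theorem to the fiber product of $W$ and $V$ over $V/K$, with the measure or minimal set induced by $X$.

For (iv), apply it to the fiber product of the $V_i$ over $U'$. If $J_i$ is the image of $J$ in $K_i$, then $V_i/J_i=U'=V_i/K_i$, so $J_i=K_i$. For the last claim we may assume there are just two extensions. Then $K_1[V_2]=\{k:(k,e)\in J\}$, which is normal because $J$ projects onto $K_1$.
\end{proof}

\subsection{Towers}

From now on, $\K$ denotes either the class of compact Lie groups or the class of finite-dimensional compact groups. Both classes are closed under closed subgroups, quotients and group extensions. A compact group is finite-dimensional if and only if it has a totally disconnected closed normal subgroup with Lie quotient; see \cite{HM}.

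\begin{definition}
A factor map $U\to U'$ is a \emph{$\K$-extension} if there is an extension $V\to U$ such that $V\to U'$ is principal with group $K\in\K$. We call $V$ a \emph{cover}. A \emph{$\K$-tower of height $s$ over} a system $B$ is a system $U$ with factors
\[
B=U_0\le U_1\le\dots\le U_s=U
\]
such that every $U_i\to U_{i-1}$ is a $\K$-extension, possibly trivial. The tower is \emph{principal} if every step is principal with group in $\K$. When $B$ is not mentioned, it is the one-point system.
\end{definition}

By Lemma~\ref{lem:basic}(iii), $U=V/H$ for a closed subgroup $H\le K$. Thus $\K$-extensions are the usual isometric extensions with structure group in $\K$.

\begin{lemma}\label{lem:towers}
The following hold for factors of a system $X$.
\begin{enumerate}[(i)]
\item If $U\to U'$ is a $\K$-extension and $U'\le W$, then $U\vee W\to W$ is a $\K$-extension. If $U'\le W\le U$, then so is $W\to U'$.
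\item The join of two $\K$-towers of height $s$ over $B$ is a $\K$-tower of height $s$ over $B$.
\item Every $\K$-tower of height $s$ over $B$ lies, in some extension of $X$, below a principal $\K$-tower of height $s$ over $B$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:basic}(i), we may extend $X$ so that it contains covers of all the extensions involved. The first claim of (i) follows from Lemma~\ref{lem:basic}(iii), and the second is clear. Part (ii) follows by applying Lemma~\ref{lem:basic}(iii) and (iv) at each level. For (iii), let $V_i$ be a cover of $U_i\to U_{i-1}$. By Lemma~\ref{lem:basic}(iii), the factors $V_1\vee\dots\vee V_i$ form a principal tower.
\end{proof}

A cover $V$ of $U\to U'$ with group $K$ is a \emph{normal closure} if $V=KU$. Any cover yields a normal closure, on replacing $V$ by $KU$ and $K$ by its image in $\Aut(KU)$.

\begin{lemma}\label{lem:lift}
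Let $q\colon V\to U$ be a normal closure of $U\to U'$. Every automorphism $l$ of $U$ that preserves the factor $U'$ lifts to an automorphism of $V$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:basic}(i), there are factor maps $\alpha,\beta\colon Z\to V$ with $q\beta=lq\alpha$. They define factors $V_\alpha,V_\beta\le Z$. These contain the same copy of $U$ and are principal over the same copy of $U'$. Regard $K$ as acting on $V_\alpha$. The subgroup $K[V_\beta]$ fixes $\F(U)$ pointwise. It is normal by Lemma~\ref{lem:basic}(iv), so it also fixes every $\F(kU)$ pointwise, and hence is trivial. Lemma~\ref{lem:basic}(iii) gives $V_\alpha\le V_\beta$. By symmetry $V_\alpha=V_\beta$. Therefore $\beta=\hat l\alpha$ for an automorphism $\hat l$ of $V$, and $q\hat l=lq$.
\end{proof}

\subsection{Nilsystems}

Here $A=\Z$. An ergodic nilsystem $G/\Gamma$, with translation $\tau$, can be presented in \emph{reduced form}: $G$ acts faithfully and is generated by $\tau$ and its identity component $G^o$. Write $G_i$ for the lower central series. We use the following facts, for which see \cite[Chapters 10, 11 and 13]{HK18} or \cite[Chapter 3]{E}.

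\begin{enumerate}[(N1)]
\item In reduced form, the groups $G_i$ and $G_i\Gamma$ are closed. The quotients $G/G_{i+1}\Gamma$ exhibit an ergodic $s$-step nilsystem as a principal Lie tower of height $s$ with abelian groups.
\item An ergodic joining of finitely many $s$-step nilsystems is an $s$-step nilsystem. So is any factor of an ergodic $s$-step nilsystem \cite{P73}.
\item Let $\pi\colon(G/\Gamma,\tau)\to(G'/\Gamma',\tau')$ be a factor map of ergodic nilsystems in reduced form. After a change on a null set, $\pi(gx)=\theta(g)\pi(x)$ for all $g$ and $x$, where $\theta\colon G\to G'$ is a continuous surjective homomorphism with $\theta(\tau)=\tau'$ \cite{P71}.
\item A measure-theoretic isomorphism between minimal topological pro-nilsystems agrees almost everywhere with a homeomorphism \cite[Theorem A.1]{HKM}.
\end{enumerate}

By (N3), a factor map of ergodic nilsystems is a submersion. Hence dimension is an isomorphism invariant and does not increase under factors. If the two dimensions agree, the factor map is finite-to-one.

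\section{Local rigidity of isometric extensions}\label{sec:rigid}

We first observe that the rigidity statement of \cite{E,EJ} does not extend to Lie towers.

\begin{example}\label{ex:sphere}
Let $V\to\T$ be an ergodic $\SO(3)$-extension of an irrational rotation, and let $U=V/\SO(2)$ be the associated sphere extension. For $0<t<\pi$, the pairs of points at distance $t$ in a common fiber carry a self-joining of $U$ that is isomorphic to $V$. These self-joinings are ergodic and are not graphs. They converge to the diagonal joining as $t\to0$.
\end{example}

Rigidity is restored by passing to normal closures.

\begin{proposition}[Local rigidity]\label{prop:rigid}
Let $V$ be a normal closure of $U\to U'$ with group $K$, and let $D$ be a closed normal subgroup such that $K/D$ is a Lie group. There are a finite set $\Phi\subseteq\F(U)$ and $\eps>0$ with the following property. If $X$ is an extension of $V$, and $V'\le X$ is a principal extension of $U'$ with
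\[
\dist(f,\F(V'))<\eps\qquad\text{for all }f\in\Phi,
\]
then $K[V']\subseteq D$.
\end{proposition}

When $K$ is a Lie group and $D$ is trivial, the conclusion says that $V\le V'$.

\begin{proof}
Let $O\subseteq K$ be the preimage of an open identity neighborhood in $K/D$ that contains no non-trivial subgroup. Since $V=KU$, every $m\ne e$ in $K$ moves some function $kf$ with $k\in K$ and $f\in\F(U)$. By compactness of $K\setminus O$, there are finitely many such pairs $(k_j,f_j)$ and $\eps>0$ with
\[
\max_j\|mk_jf_j-k_jf_j\|\ge2\eps\qquad\text{for all }m\in K\setminus O.
\]
Let $\Phi$ consist of the $f_j$, and let $V'$ be as in the statement.

Suppose $m\in K[V']$. By Lemma~\ref{lem:basic}(iv), $k_j^{-1}mk_j\in K[V']$. This element acts isometrically on $\F(V\vee V')$ and fixes $\F(V')$ pointwise. Hence
\[
\|mk_jf_j-k_jf_j\|=\|k_j^{-1}mk_jf_j-f_j\|\le2\dist(f_j,\F(V'))<2\eps
\]
for every $j$, and so $m\in O$. The subgroup $K[V']$ therefore lies in $O$, and thus in $D$.
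\end{proof}

The descending chain condition for compact Lie groups gives a second finiteness property.

\begin{proposition}\label{prop:finite}
Let $X=\varprojlim X_n$, where the $X_n$ are arbitrary factors above $B$. If $U\le X$ is a Lie tower over $B$, then $U\le X_n$ for some $n$.
\end{proposition}

\begin{proof}
By induction on the height, we may assume that $U\to U'$ is a Lie extension and that $U'\le X_n$ for all $n$. Choose a cover $V$, with compact Lie group $K$, inside an extension of $X$. The closed subgroups $K[X_n]$ decrease with $n$, so they are equal to a fixed group $L$ for all $n\ge n_0$. For $k\in L$, $f\in\F(U)$ and $n\ge n_0$,
\[
\|kf-f\|\le2\dist(f,\F(X_n)).
\]
The right side tends to zero, so $kf=f$. By Lemma~\ref{lem:basic}(iii), $U\le(V\vee X_{n_0})/L=X_{n_0}$.
\end{proof}

\section{Factor-closure of inverse limits of towers}\label{sec:towers}

In this section we prove the following theorem, in both settings (M) and (T). Theorem~\ref{B} is the case where $B$ is trivial.

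\begin{theorem}\label{thm:towers}
Let $X=\varprojlim X_n$, where $X_n$ is a $\K$-tower of height $s_n$ over $B$ and $s_1\le s_2\le\cdots$. Let $B\le Y\le X$. Then $Y=\varprojlim Y_n$, where $Y_n$ is a $\K$-tower of height $s_n$ over $B$. If $\K$ is the class of compact Lie groups, one may take $Y_n=Y\wedge X_n$.
\end{theorem}

\subsection{Proof strategy}

We project one finite stage at a time into $Y$. This is what allows the heights to be unbounded. The projection is a composition of averages over compact groups, so the main task is to show that each average carries a tower into a tower.

\subsection{The compact group extension case}

\begin{proposition}\label{prop:group}
Let $L\in\K$ act on $W$. Let $U'\le U\le W$, where $U'$ is $L$-invariant and $U\to U'$ is a $\K$-extension. Then $LU\to U'/L$ is a $\K$-extension.
\end{proposition}

\begin{proof}
Let $q\colon V\to U$ be a normal closure with group $K\in\K$. In the Lie case let $D$ be trivial. In the finite-dimensional case let $D$ be a totally disconnected closed normal subgroup of $K$ with Lie quotient. Take $\Phi$ and $\eps$ from Proposition~\ref{prop:rigid}.

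Let $\phi\colon W\to U$ be the factor map, and put $\phi_l:=\phi\circ l$ for $l\in L$. Fix a countable dense set $R\subseteq L$. By Lemma~\ref{lem:basic}(i), there are an extension $\pi\colon\wt W\to W$ and factor maps $\psi_r\colon\wt W\to V$ with $q\psi_r=\phi_r\pi$ for $r\in R$. Let $V_r\le\wt W$ be the factor defined by $\psi_r$. It is a normal closure of $r^{-1}U$ over $r^{-1}U'=U'$. By Lemma~\ref{lem:basic}(iv),
\[
\wh V:=\bigvee_{r\in R}V_r
\]
is principal over $U'$, with a group $J\le K^R$ that projects onto every coordinate. Continuity of the $L$-action gives $LU=\bigvee_{r\in R}r^{-1}U\le\wh V$. Also $J(r^{-1}U)=V_r$ for each $r$, so $J(LU)=\wh V$.

We claim that $J\in\K$. By compactness of $L$, there is a finite set $R_0\subseteq R$ such that every $l\in L$ admits $r\in R_0$ with
\[
\|f\circ\phi_l-f\circ\phi_r\|<\eps\qquad\text{for all }f\in\Phi.
\]
Suppose that $j\in J$ has trivial coordinates on $R_0$. Given $l\in R$, choose $r\in R_0$ as above. Then $j$ restricts to an automorphism of $V_l\vee V_r$ that extends $j_l$ and is trivial on $V_r$. Proposition~\ref{prop:rigid}, applied to the extension $\psi_l\colon\wt W\to V$ and to $V'=V_r$, gives $j_l\in D$. Hence the kernel of $J\to K^{R_0}$ is contained in $D^R$. This kernel is trivial in the Lie case and totally disconnected in the other case. The claim follows, and $\wh V$ is a normal closure of the $\K$-extension $LU\to U'$.

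Let $\overline L$ be the image of $L$ in $\Aut(U')$. Let $\wh K$ be the group of automorphisms of $\wh V$ that preserve $U'$ and induce an element of $\overline L$ on it. This is a closed subgroup of $\Aut(\wh V)$, hence Polish. The restriction map $\wh K\to\overline L$ is continuous. It is surjective by Lemma~\ref{lem:lift}, and its kernel is $J$ by Lemma~\ref{lem:basic}(ii). The open mapping theorem for Polish groups gives $\wh K/J\cong\overline L$. Thus $\wh K$ is compact and belongs to $\K$. Finally $\wh V/\wh K=U'/L$, so $\wh V$ is a cover of $LU\to U'/L$.
\end{proof}

\begin{corollary}\label{cor:group}
Let $L\in\K$ act on $W$, trivially on the factor $B$. Let $N\le W$ be a $\K$-tower of height $s$ over $B$. Then $LN$ and $(LN)/L$ are $\K$-towers of height $s$ over $B$, and $P_L$ maps $\F(N)$ into $\F((LN)/L)$.
\end{corollary}

\begin{proof}
Let $N_0\le\dots\le N_s$ be the levels of $N$. By Lemma~\ref{lem:towers}(i), $N_i\vee LN_{i-1}\to LN_{i-1}$ is a $\K$-extension. By Proposition~\ref{prop:group}, so is $LN_i\to(LN_{i-1})/L$. Lemma~\ref{lem:towers}(i) now shows that $LN_i\to LN_{i-1}$ and $(LN_i)/L\to(LN_{i-1})/L$ are $\K$-extensions. The last assertion holds because $\F(LN)$ is closed and $L$-invariant.
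\end{proof}

\subsection{Proof of the factor-closure theorem}

The next proposition makes no assumption on the system $X$ or on the factor $Y\ge B$.

\begin{proposition}\label{prop:project}
Let $B\le Y\le X$, and let $U\le X$ be a $\K$-tower of height $s$ over $B$. There is a $\K$-tower $U^*\le Y$ of height $s$ over $B$ such that
\[
\dist(f,\F(U^*))\le\dist(f,\F(U))\qquad\text{for all }f\in\F(Y).
\]
In setting \textup{(M)}, moreover, $\E(g\mid Y)\in L^2(U^*)$ for every $g\in L^2(U)$.
\end{proposition}

\begin{proof}
Enlarging $U$ only strengthens the conclusion. By Lemma~\ref{lem:towers}(iii), we may therefore extend $X$ and assume that $U$ is principal, with levels $U_i$ and groups $K_i$. Put $W_i:=Y\vee U_i$, so that $W_0=Y$. By Lemma~\ref{lem:basic}(iii), the group $L_i:=K_i[W_{i-1}]$ acts on $W_i$, and $W_i/L_i=W_{i-1}$. Define factors $N^{(i)}\le W_i$ by
\begin{equation}\label{eq:descent}
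N^{(s)}:=U,\qquad N^{(i-1)}:=(L_iN^{(i)})/L_i\quad(i=s,\dots,1),
\end{equation}
and let $U^*:=N^{(0)}$. By Corollary~\ref{cor:group}, each $N^{(i)}$ is a $\K$-tower of height $s$ over $B$, and
\[
P:=P_{L_1}\cdots P_{L_s}\colon\F(W_s)\to\F(Y)
\]
maps $\F(U)$ into $\F(U^*)$. The operator $P$ is a contraction and is the identity on $\F(Y)$. Hence $\|f-Pg\|\le\|f-g\|$ for $f\in\F(Y)$ and $g\in\F(U)$. In (M), $P$ is the conditional expectation onto $Y$.
\end{proof}

If $Y\le U$, the inequality forces $U^*=Y$. Thus every factor above $B$ of a $\K$-tower of height $s$ over $B$ is again such a tower.

\begin{proof}[Proof of Theorem~\ref{thm:towers}]
Apply Proposition~\ref{prop:project} to each $X_n$, and put $Y_n:=X_1^*\vee\dots\vee X_n^*$. These factors of $Y$ increase, and $Y_n$ is a $\K$-tower of height $s_n$ by Lemma~\ref{lem:towers}(ii). For $f\in\F(Y)$ we have $\dist(f,\F(Y_n))\le\dist(f,\F(X_n))\to0$. Hence $Y=\varprojlim Y_n$.

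In the Lie case, Proposition~\ref{prop:finite} places each $Y_n$ below some $X_m$, and so below $Y\wedge X_m$. Therefore $Y=\varprojlim(Y\wedge X_m)$. By the remark above, $Y\wedge X_m$ is a Lie tower of height $s_m$ over $B$.
\end{proof}

Rees \cite{Rees} proved that a minimal distal action on a closed topological manifold is a Lie tower, and that all its factors are closed manifolds. Theorem~\ref{thm:towers} in setting (T) therefore gives the following.

\begin{corollary}
Every factor of an inverse limit of minimal distal actions on closed manifolds is an inverse limit of minimal distal actions on closed manifolds.
\end{corollary}

\section{Factor-closure of pro-nilsystems without loss}\label{sec:nil}

In this section $A=\Z$ and we work in setting (M). For factors $U,Y\le X$, let $U^Y\le Y$ be the factor generated by the functions $\E(g\mid Y)$ with $g\in L^2(U)$. It is the smallest factor of $Y$ over which $U$ and $Y$ are conditionally independent, and is the analogue of a canonical base in model theory.

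\begin{theorem}\label{thm:nil}
Let $U$ and $Y$ be factors of an ergodic system, and suppose that $U$ is an $s$-step nilsystem. Then $U^Y$ is an $s$-step nilsystem with $\dim U^Y\le\dim U$. Moreover, $U\vee U^Y\to U$ is finite-to-one outside a null set.
\end{theorem}

The proof requires two lemmas.

\begin{lemma}\label{lem:commute}
Let $(G/\Gamma,\tau)$ be an ergodic nilsystem in reduced form. Every automorphism $l$ of finite order commutes with the action of $G^o$.
\end{lemma}

\begin{proof}
By (N3), we may assume that $l$ is continuous and $l(gx)=\theta(g)l(x)$, with $\theta(\tau)=\tau$. Since $G$ acts faithfully, $\theta$ is an automorphism of $G$ of finite order.

As $\theta(G_2)=G_2$, the map $l$ descends to the compact abelian group $G/G_2\Gamma$. There it commutes with a minimal rotation, so it is a translation. It follows that $\theta(g)g^{-1}\in G_2\Gamma$ for all $g\in G$. The group $G_2\Gamma/G_2$ is countable, so connectedness gives $\theta(g)g^{-1}\in G_2$ for $g\in G^o$. Since $\theta$ fixes $\tau$, it induces the identity on $G/G_2$.

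Taking commutators, we see that $\theta$ induces the identity on every $G_i/G_{i+1}$. Its differential is therefore unipotent. A unipotent real linear map of finite order is the identity, so $\theta$ is trivial on $G^o$.
\end{proof}

\begin{lemma}\label{lem:dimension}
Let a compact abelian Lie group $L$ act on an ergodic system $W$, and let $N\le W$ be an $s$-step nilsystem. Then $LN$ is an $s$-step nilsystem and $\dim LN=\dim N$.
\end{lemma}

\begin{proof}
Choose a dense sequence $l_1,l_2,\dots$ of elements of finite order in $L$. Then $LN=\bigvee_jl_jN$. By (N1) and Corollary~\ref{cor:group}, $LN$ is a Lie tower. Proposition~\ref{prop:finite} gives $LN=l_1N\vee\dots\vee l_mN$ for some $m$. By (N2), this is an $s$-step nilsystem.

Write $LN=G/\Gamma$ in reduced form. Let $\theta$ be the homomorphism attached by (N3) to the factor map $LN\to N$, and let $M$ be the identity component of $\ker\theta$. Then $M$ fixes $L^2(N)$ pointwise. By Lemma~\ref{lem:commute}, $M$ commutes with each $l_j$, so it also fixes $L^2(l_jN)$ pointwise. Hence $M$ acts trivially on $LN$. By faithfulness $M$ is trivial, so the two dimensions agree.
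\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nil}]
Run the construction \eqref{eq:descent} on the principal tower given by (N1). The groups $L_i$ are compact abelian Lie groups. By Lemma~\ref{lem:dimension}, (N2) and downward induction, every $N^{(i)}$ is an $s$-step nilsystem, and
\[
\dim N^{(i-1)}\le\dim L_iN^{(i)}=\dim N^{(i)}.
\]
Proposition~\ref{prop:project} gives $U^Y\le N^{(0)}$. By (N2), $U^Y$ is an $s$-step nilsystem, and its dimension is at most $\dim U$.

Each map $L_iN^{(i)}\to N^{(i)}$ is finite-to-one. Outside a null set, the image of a point in $N^{(i)}$ therefore determines its image in $N^{(i-1)}$ up to finitely many possibilities. Iterating gives the last assertion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
Put $Y_n:=X_n^Y$. These factors increase. By Theorem~\ref{thm:nil}, they are $s$-step nilsystems with $\dim Y_n\le\dim X_n$. Given $f\in L^2(Y)$, let $g:=\E(f\mid X_n)$. Since $\E(g\mid Y)\in L^2(Y_n)$,
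\[
\|f-\E(f\mid Y_n)\|_2\le\|f-\E(g\mid Y)\|_2\le\|f-g\|_2.
\]
The right side tends to zero as $n\to\infty$, so $Y=\varprojlim Y_n$.
\end{proof}

\begin{example}
The finite extension in Theorem~\ref{thm:nil} cannot be omitted. For irrational $\alpha$, consider $(x,y,j)\mapsto(x+\alpha,y+x,j+1)$ on $\T^2\times\Z/3\Z$. Let $U$ be the factor with coordinates $(x,y)$, and let $Y$ be the factor with coordinates
\[
(x',y'):=\bigl(x+(2j+1)/3,\ y+j^2/3\bigr).
\]
Then $Y$ is independent of $j$, so $\E(e^{2\pi iy}\mid Y)$ is $e^{2\pi iy'}$ times a non-zero Gauss sum. Hence $U^Y=Y$. This system has the eigenvalue $e^{2\pi i(\alpha+2/3)}$, so it is not isomorphic to a factor of $U$.
\end{example}

\begin{example}
The dimension bound does not hold for general Lie towers. Let a countable dense subgroup of $\SO(3)$ act on the space of equilateral triangles of a fixed small size on the sphere, with one vertex marked. Let $U$ record the marked vertex and $Y$ the unmarked triangle. Then $U^Y=Y$ has dimension $3$, while $U$ has dimension $2$.
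\end{example}

\section{The limits of factor-closure}\label{sec:limits}

\subsection{Towers with profinite structure groups}

\begin{proposition}\label{prop:profinite}
There is an ergodic $\Z$-system $X=\varprojlim X_n$, which is a principal tower of height $3$ with profinite groups, and a factor $Y$ such that $Y\ne\bigvee_n(Y\wedge X_n)$.
\end{proposition}

The $X_n$ are finite-dimensional towers, by the remark after Proposition~\ref{prop:project}. Thus the Lie hypothesis is needed in Theorem~\ref{B}(ii).

\begin{proof}
Let $m_i:=2^i$. Let $D_i$ be the dihedral group of order $4m_i$, generated by involutions $h_i,h_i'$, with central involution $z_i:=(h_ih_i')^{m_i}$. Its Cayley graph for right multiplication is a cycle whose edges alternate between $h_i$ and $h_i'$, and $z_i$ acts as the antipodal map. Choose an arc $F_i$ of $2m_i$ vertices whose first and last edges are labelled $h_i'$. Let $E_i$ be its pair of endpoints. We identify $D_i$ with $F_i\times\Z/2\Z$ by $(x,t)\mapsto xz_i^t$.

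Give $Z:=\bigl(\prod_iF_i\bigr)\times\Z/2\Z$ the product of the uniform measures. Left and right multiplication by $D_i$ act on $Z$ through the coordinates $(x_i,t)$. Each such map changes $t$ by a function of $x_i$, so maps with different indices commute. Every $z_i$ acts as the flip $t\mapsto t+1$. Let $H_k$ be the finite group generated by the left multiplications with $i\le k$. By the zero--one law, $\bigcup_kH_k$ acts ergodically on $Z$.

Let $\sigma$ be the odometer on $\Omega:=\prod_kH_k$, with each $H_k$ regarded as a set of digits. Put $p_k(\omega):=\omega_1\cdots\omega_k$. For almost every $\omega$, the element $p_k(\sigma\omega)p_k(\omega)^{-1}$ is the same for all large $k$; call it $c(\omega)$. Define
\[
X:=\Omega\times Z,\qquad T(\omega,\zeta):=(\sigma\omega,c(\omega)\zeta).
\]
To check ergodicity, let $f\in L^2(X)$ be invariant. Almost every orbit of $\sigma$ is a tail equivalence class, so
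\[
\E(f\mid\omega_1,\dots,\omega_k,\zeta)=f_k(p_k(\omega)^{-1}\zeta)
\]
for some $f_k\in L^2(Z)$. For $m>k$ the product $\omega_{k+1}\cdots\omega_m$ is uniform on $H_m$, so $f_k$ is the $H_m$-average of $f_m$. Thus $f_k$ is invariant under every $H_m$ and is constant. Hence $f$ is constant. The system $X$ is a principal tower whose groups are the odometer group, $\prod_iD_i/\langle z_i\rangle$ and $\Z/2\Z$.

The right multiplications are automorphisms of $X$. Let $Y$ be the factor of functions invariant under all $h_i'$, and let $X_n$ be the factor of functions invariant under all $h_i$ with $i>n$. The function $\chi:=(-1)^t$ belongs to $L^2(Y)$. The coordinates $\omega,x_1,\dots,x_n$ are $X_n$-measurable, and so is
\[
\chi_n:=\chi\prod_{i>n}\mathbf 1_{\{x_i\notin E_i\}}.
\]
Since $\|\chi-\chi_n\|_2^2\le\sum_{i>n}1/m_i\to0$, we have $X=\varprojlim X_n$. However, every function on $Y\wedge X_n$ is invariant under $h_{n+1}$ and $h_{n+1}'$, and hence under the flip. It is therefore orthogonal to $\chi$.
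\end{proof}

\subsection{Translational systems}

We will show that a certain factor has a topological model which is not a homogeneous space. The following lemma lets us compare that model with an arbitrary translational one.

\begin{lemma}\label{lem:polish}
Let $G/\Lambda$ be a translational system, and suppose that $\tau\in G$ acts ergodically. Then $(G/\Lambda,\tau)$ is a minimal topological pro-nilsystem of finite step.
\end{lemma}

\begin{proof}
The measure has full support, so $\tau$ is topologically transitive. Let $G$ be $c$-step nilpotent and fix $d>c^{c-1}$. Index the vertices of the $d$-cube by the subsets $\omega$ of $[d]:=\{1,\dots,d\}$. Let $\mathbf Q^{[d]}$ be the closure of the set of points $(\tau^{\sum_{i\in\omega}n_i}x)_\omega$, with $x\in G/\Lambda$ and $n\in\Z^d$. By \cite[Theorem 1.2]{HKM}, a transitive system is an inverse limit of minimal $(d-1)$-step nilsystems provided that $(y,\dots,y,y')\in\mathbf Q^{[d]}$ implies $y'=y$. We verify this, with $y'$ at the vertex $[d]$. After conjugating $\Lambda$, we may assume that $y$ is the coset $\Lambda$.

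For $F\subseteq[d]$ and $h\in G$, let $h^{[F]}$ be the tuple equal to $h$ at the vertices $\omega\supseteq F$ and to $e$ elsewhere. For $H\le G$ and $r\ge1$, let $\HK_r(H)$ be the group generated by the $h^{[F]}$ with $h\in H$ and $|F|\le r$. Order the sets $F$ by increasing size. Every tuple $\mathbf g=(g_\omega)_\omega$ has a unique ordered factorization $\prod_Fa_F^{[F]}$, and each $a_F$ is a word in the $g_\omega$. If $\mathbf g\in\HK_r(G)$, then $a_F\in G_{\lceil|F|/r\rceil}$, where $G_0:=G$. This is the standard description of the Host--Kra cube group of the filtration $(G_{\lceil i/r\rceil})_i$; see \cite[Section 2.2]{Can}. In particular $a_F=e$ for $|F|>cr$. Consequently,
\begin{equation}\label{eq:cube}
\mathbf g\in\HK_r(G)\text{ and all }g_\omega\in H\quad\Longrightarrow\quad\mathbf g\in\HK_{cr}(H).
\end{equation}

Put $\Lambda_j:=\overline{G_j\Lambda}$, so that $\Lambda_1=G$ and $\Lambda_{c+1}=\Lambda$. Both $G_j$ and $\Lambda$ normalize $\Lambda_{j+1}$, so $\Lambda_{j+1}$ is normal in $\Lambda_j$. The quotient is abelian, because the image of $G_j$ in it is dense and abelian. We prove the following by downward induction on $j$.

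\smallskip
\emph{If a sequence of tuples $\mathbf g\in\HK_{c^{j-1}}(\Lambda_j)$ satisfies $g_\omega y\to y$ for all $\omega\ne[d]$, then $g_{[d]}y\to y$.}
\smallskip

This is trivial for $j=c+1$. Let $j\le c$ and $r:=c^{j-1}<d$. For $\omega\ne[d]$, the image of $g_\omega$ in $\Lambda_j/\Lambda_{j+1}$ tends to the identity. The image of $\mathbf g$ has the form $\prod_{|F|\le r}b_F^{[F]}$. By M\"obius inversion, $b_F$ is an alternating product of the images of the $g_\omega$ with $\omega\subseteq F$. Hence $b_F$ tends to the identity. Since the quotient map is open, we can lift $b_F$ to $\eps_F\in\Lambda_j$ with $\eps_F\to e$. The tuple
\[
\mathbf g':=\Bigl(\prod_{|F|\le r}\eps_F^{[F]}\Bigr)^{-1}\mathbf g
\]
has all its coordinates in $\Lambda_{j+1}$, so it lies in $\HK_{cr}(\Lambda_{j+1})$ by \eqref{eq:cube}. Also $g'_\omega y\to y$ for $\omega\ne[d]$. The induction hypothesis gives $g'_{[d]}y\to y$, and hence $g_{[d]}y\to y$.

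The tuples $(\tau^{\sum_{i\in\omega}n_i}g)_\omega$ belong to $\HK_1(G)$, so the case $j=1$ yields $y'=y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{C}]
The group $A$ maps onto a non-cyclic subgroup $A'$ of $\Q$. Indeed, if $A$ has finite rank, embed it in $\Q^r$; not all coordinate projections can be cyclic. If $A$ has infinite rank, map a free subgroup onto $\Q$ and extend by divisibility. After rescaling we have $1\in A'$. We construct an action of $A'$ and let $A$ act through it.

\smallskip
\emph{The system.} For a commutative ring $R$, let $\mathbf G(R)$ be the set of pairs $(t,f)$, where $t\in R$ and $f\in R[z]$ has degree at most $2$. It is a $3$-step nilpotent group under
\[
(t,f)(t',f'):=\bigl(t+t',\ f(z+t')+f'(z)\bigr).
\]
Write $u(t):=(t,0)$ and $v(f):=(0,f)$. Then
\begin{equation}\label{eq:shift}
(t,f)=u(t)v(f),\qquad u(-t)v(f)u(t)=v(f(z+t)).
\end{equation}
Let $\wh\Z$ be the profinite integers and $\Af=\wh\Z\otimes\Q$ the finite adeles. Put
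\[
G:=\mathbf G(\R)\times\mathbf G(\Af),\qquad\Lambda:=\mathbf G(\Q),\qquad C:=\mathbf G(\wh\Z),\qquad\Gamma:=\mathbf G(\Z),
\]
with $\Lambda$ embedded diagonally. The group $\mathbf G(\Q)$ is dense in $\mathbf G(\Af)$ and meets the compact open subgroup $C$ in $\Gamma$. Hence $\Lambda$ is discrete and cocompact, and
\[
X:=G/\Lambda=(\mathbf G(\R)\times C)/\Gamma.
\]
We give $X$ its Haar measure. The group $\mathbf G(\Af)$ acts freely on $X$ by left translations, since $\Lambda$ projects injectively to $\mathbf G(\R)$. Let $C(m)\le C$ and $\Gamma(m)\le\Gamma$ be the kernels of reduction modulo $m$. Then $X$ is the inverse limit of the nilmanifolds $X/C(m)=\mathbf G(\R)/\Gamma(m)$.

Let $\tau:=(\alpha,\beta z^2)\in\mathbf G(\R)$, with $1,\alpha,\beta$ linearly independent over $\Q$. Let $(\tau^q)$ be the one-parameter subgroup through $\tau$. Define translations of $X$ by
\[
S:=(\tau,e),\qquad T^q:=(\tau^q,u(q))\quad(q\in A').
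\]
On the horizontal torus $\R^2/m\Z^2$ of $X/C(m)$, the map $S$ is the rotation by $(\alpha,\beta)$. A translation on a quotient of a connected nilpotent Lie group is ergodic if its horizontal rotation is \cite[Chapter 11]{HK18}. Hence $S$ is totally ergodic on $X/C(m)$, and $(X,S)$ is a minimal $3$-step pro-nilsystem. The map $T^1$ descends to $X/C(m)$, and its $m$-th power equals $S^m$ there. Thus $T^1$ is ergodic on $X$.

The compact group $L:=u(\wh\Z)$ commutes with every $T^q$, so $Y:=X/L$ is an $A$-factor of $X$. On $Y$ we have $T^1=S$, so $(Y,T^1)$ is of order $3$. A transformation commuting with an ergodic transformation preserves its cubic measures and acts trivially on their invariant $\sigma$-algebras \cite[Section 5]{HK05}. The cubic measures of the $A$-action on $Y$ therefore agree with those of $T^1$. Thus $Y$ is of order $3$ as an $A$-system.

\smallskip
\emph{The finite stages of $Y$.} Suppose that $Y=\varprojlim Y_n$, where each $A$-factor $Y_n$ is isomorphic to a translational system. Apply Proposition~\ref{prop:finite} to the $\Z$-system $(Y,S)$. It shows that the nilsystem $X/C$ lies below some $Y_n$. By Lemma~\ref{lem:basic}(iii), applied to $(X,S)$, we have $Y_n=X/L'$, where $L'$ is the closed subgroup of all elements of $C$ that fix $L^2(Y_n)$ pointwise. Note that $L\le L'$.

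Let $h\in L'$ and $q\in A'$. Since $Y_n$ is $T^q$-invariant, the element $T^{-q}hT^q=u(-q)hu(q)$ also fixes $L^2(Y_n)$ pointwise. It thus fixes every continuous function on $X/C$, and so moves each point within its $C$-orbit. As $\mathbf G(\Af)$ acts freely, this element lies in $C$, and hence in $L'$. By \eqref{eq:shift},
\[
L'=\{(t,f):t\in\wh\Z,\ f\in M\},
\]
where $M$ is a group of polynomials over $\wh\Z$ that is stable under $f\mapsto f(z+q)$ for all $q\in A'$.

Let $f=c_0+c_1z+c_2z^2\in M$ and $q\in A'$. The linear coefficient of $f(z+q)$ is $c_1+2c_2q$, and $f(q)-f(-q)=2c_1q$. Both lie in $\wh\Z$. Therefore
\begin{equation}\label{eq:ideal}
c_1,c_2\in I:=\{c\in\wh\Z:2cA'\subseteq\wh\Z\}.
\end{equation}
The subgroup $I$ is closed, and $I\cap\Z=\{0\}$ because $A'$ is not cyclic. So $I$ has infinite index, and hence Haar measure zero. For integers $j$ and $k\ne0$, the map $\xi\mapsto j+2k\xi$ sends Haar measure on $\wh\Z$ to an absolutely continuous measure. We can thus choose $\xi\in\wh\Z$ such that
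\begin{equation}\label{eq:generic}
j+2k\xi\notin I\qquad\text{for all }(j,k)\in\Z^2\setminus\{(0,0)\}.
\end{equation}

\smallskip
\emph{Failure of homogeneity.} The orbit space $X/L'$ is the inverse limit of the nilmanifolds $X/(L'C(m))$, so under $S$ it is a minimal topological pro-nilsystem. By Lemma~\ref{lem:polish} and (N4), it is homeomorphic to the translational model of $Y_n$. Its homeomorphism group therefore acts transitively. On the other hand, inverse limits of finite covers of a manifold need not be homogeneous, as Schori \cite{Sch} showed. We check that this one is not.

The map $\mathbf G(\R)\times(L'\backslash C)\to X/L'$ is a covering map, namely the quotient by a free and properly discontinuous action of $\Gamma$. Since $L'\backslash C$ is totally disconnected, the path components upstairs are the contractible sets $\mathbf G(\R)\times\{L'g\}$. The fundamental group of $X/L'$ at the image of $(e,L'g)$ is therefore isomorphic to the stabilizer of this component,
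\[
\Gamma_g:=\{\gamma\in\Gamma:g\gamma g^{-1}\in L'\}.
\]
Let $M_0\le\Z$ be the group of constant integer polynomials in $M$. By \eqref{eq:ideal},
\[
\Gamma_e=\{(k,c_0):k\in\Z,\ c_0\in M_0\}\cong\Z\times M_0.
\]
Now take $g:=v(\xi z^2)$. For $\gamma=(k,c_0+c_1z+c_2z^2)\in\Gamma$ we compute
\[
g\gamma g^{-1}=\bigl(k,\ (c_0+k^2\xi)+(c_1+2k\xi)z+c_2z^2\bigr).
\]
By \eqref{eq:ideal} and \eqref{eq:generic}, this lies in $L'$ exactly when $k=c_1=c_2=0$ and $c_0\in M_0$. Hence $\Gamma_g\cong M_0$. The groups $\Gamma_e$ and $\Gamma_g$ are free abelian of different ranks, which contradicts homogeneity.
\end{proof}

For torsion-free groups, this determines when a structure theorem in terms of translational systems holds.

\begin{corollary}\label{cor:range}
Let $A$ be a countable torsion-free abelian group and let $s\ge1$. Every ergodic $A$-system of order $s$ is an inverse limit of translational systems if and only if $s\le2$ or $A$ is finitely generated.
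\end{corollary}

\begin{proof}
The case $s\le2$ is the main result of \cite{JST1}. For finitely generated $A$, ergodic systems of order $s$ are inverse limits of $s$-step nilsystems \cite{Gr,CS}. In the remaining cases Theorem~\ref{C} gives a counterexample, since a system of order $3$ is of order $s$ for all $s\ge3$.
\end{proof}

\end{document}
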